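\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\rL}{\mathrm L}
\newcommand{\rR}{\mathrm R}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\dr}{\mathrm{dr}}

\begin{document}

\begin{center}{\Large\bf
Hydrodynamic limit and fluctuations in\\[2pt]
complete box-ball system for $U_q(\widehat{sl}_n)$}
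\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
Kuniba, Misguich and Pasquier predicted the large scale behavior of the complete box-ball system by generalized hydrodynamics and tested it numerically for $n=3$.
We derive it from the microscopic dynamics for every $n$ and every time evolution, with no low density assumption.
For domain wall initial conditions we prove the speed equation, the formation of plateaux and their diffusive broadening.
We also determine the joint limit law of the fluctuations of all soliton numbers.
Their conjecture on the plateaux is settled: the effective speeds are always nonnegative, but the proposed form of the soliton contents fails for every $n\ge3$.
}

\tableofcontents

\section{Introduction}

The box-ball system (BBS) \cite{TS} is a cellular automaton whose states decompose into solitons and whose dynamics is linearized by a combinatorial Bethe ansatz \cite{IKT}.
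Kuniba, Misguich and Pasquier \cite{KMP} introduced a higher rank version, the complete BBS (cBBS).
Its solitons have a color $a$ and a length $i$, and their collisions produce only phase shifts.
Extending their work on $n=2$ \cite{KMP20}, they applied generalized hydrodynamics (GHD) \cite{BCDF,CDY} to it.
With the speed equation and local equilibrium as hypotheses, they predicted that a domain wall between two i.i.d.\ states develops into density plateaux whose edges broaden like error functions.
They checked this by simulation for $n=3$, made a conjecture on the structure of the plateaux, and asked for a proof of the speed equation.

In this paper we prove these predictions for all $n$ and all time evolutions $T^{(r)}_l$, including $l=\infty$, and we obtain the joint law of the fluctuations.
Let $N_\alpha(x,t)$ be the number of solitons of type $\alpha=(a,i)$ to the left of site $x$ at time $t$, minus that number at $x=t=0$.
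Our results are expressed through the equation
\begin{equation}\label{main}
N_\alpha=F_\alpha(u_\alpha),\qquad u=x\I-t\kappa-MN .
\end{equation}
Here $\kappa$ is the vector of bare speeds, $M$ is the matrix of phase shifts, $\I$ has all entries $1$, and the nondecreasing functions $F_\alpha$ encode the initial data.

First, every state whose solitons have length at most $\gamma$ follows the solution of (\ref{main}) for all time.
The error is of the order of $\gamma^4$ plus the initial error (Theorem \ref{th:euler}).
This gives the Euler scale GHD equation, also for discontinuous profiles.

Second, for an i.i.d.\ domain wall we prove the predicted plateaux, with error $t^{1/2+\varepsilon}$ in $N$ (Theorem \ref{th:lln}).
The fluctuations of order $t^{1/2}$ converge to the solution of an equation of the same form driven by independent Brownian motions (Theorem \ref{th:clt}).
The error function profile follows (Theorem \ref{th:edge}): each sample has a sharp step, and only its position is random.
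We also cover edges shared by several soliton types, for which \cite{KMP} gives no broadening formula.

Third, we settle the conjecture of \cite[Sec.~5.1]{KMP}.
Its second part, that effective speeds are nonnegative, is true (Proposition \ref{pr:pos}).
Its first part says that in each color the solitons of the right half give way to those of the left half in the order of their length.
For finite $l$ this holds if and only if $n=2$ or the right half is empty (Theorem \ref{th:conj}).

Let us compare with the rigorous results in the literature.
For $n=2$ and $l=\infty$, the speed equation in stationary states is due to Ferrari, Nguyen, Rolla and Wang \cite{FNRW}.
In the same setting Olla, Sasada and Suda \cite{OSS} proved a Brownian limit for a tagged soliton.
Croydon and Sasada \cite{CS} proved the Euler limit for $n=2$ and $l=\infty$, assuming bounded soliton lengths and a smallness condition on the densities.
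The first assumption excludes i.i.d.\ states.
For higher rank, limit shapes of the conserved Young diagrams were studied in \cite{KLO,KL}.
Among other models, Gaussian fluctuation fields are known for hard rods \cite{FFGS}.
For the Toda lattice at sufficiently small density, Aggarwal and Nicoletti obtained the equilibrium fluctuations \cite{AN1} and the Euler limit \cite{AN2}.
To our knowledge no hydrodynamic limit has been proved for $n\ge3$, and the limit theorems for the i.i.d.\ domain wall are new even for $n=2$.

Equation (\ref{main}) itself is the height field form of GHD used by H\"ubner and Doyon \cite{HD}, and $u$ corresponds to the effective distance of \cite{CS}.
Our main tool is a maximum principle for it, with constants independent of $F$.
The same principle controls the microscopic inverse scattering transform.

Sec.~\ref{sec:cbbs} recalls the model and develops this tool.
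Sec.~\ref{sec:rand} finds the exact law of the action-angle variables in an i.i.d.\ state.
Sec.~\ref{sec:ghd} proves the Euler limit, Sec.~\ref{sec:dw} treats the domain wall, and Sec.~\ref{sec:sum} concludes.
Appendix \ref{app} contains what we need from the algorithm of the KSS bijection.

\section{Complete box-ball system}\label{sec:cbbs}

Elements of $\cI=\{1,\dots,n-1\}\times\Z_{\ge1}$ are written $\alpha=(a,i)$, $\beta=(b,j)$, and components of vectors $u_\alpha=u^{(a)}_i$.
Products of vectors, inequalities and the parts $u^\pm=\max(\pm u,0)$ are taken componentwise, and $\theta(\cdot)$ is the indicator function.
We fix $r\in\{1,\dots,n-1\}$ and $l\in\Z_{\ge1}\cup\{\infty\}$ and set
\[
M_{\alpha\beta}=C_{ab}\min(i,j),\quad \kappa_\alpha=\delta_{ar}\min(i,l),\quad
\|u\|=\sum_{\alpha}i|u_\alpha|,\quad |u|_\infty=\sup_\alpha|u_\alpha| ,
\]
where $C_{ab}=2\delta_{ab}-\delta_{|a-b|,1}$.
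The letter $c$ denotes constants depending only on $n$, and $c_0=n(n-1)/2$ is the number of letters in one site.

\subsection{Preliminaries}

Let $B^{k,l}$ be the set of semistandard tableaux of shape $k\times l$ with letters $1,\dots,n$.
Its highest element has only the letter $j$ in row $j$.
A site of the cBBS takes values in $B=B^{1,1}\otimes\cdots\otimes B^{n-1,1}$, and $\vac\in B$ is the product of the highest elements.
A state is a sequence $(b_x)_{x\in\Z}$ in $B$ with finitely many $b_x\ne\vac$.
The time evolution $T^{(r)}_l$ sends the highest element of $B^{r,l}$ through the state from left to right by the combinatorial $R$ \cite[Sec.~2]{KMP}.
On a given state it is independent of $l$ for large $l$, which defines $T^{(r)}_\infty$.

Read the columns of a path $\fp\in B^{\otimes L}$ from left to right, each from top to bottom.
The path is \emph{highest} if every initial subword contains at least as many letters $a$ as $a+1$, for all $a$.
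We use three known facts, collected in \cite[Sec.~2.6, App.~C]{KMP}.

\begin{itemize}
\item[(I)] \cite{KSS} The KSS map is a bijection from highest paths in $B^{\otimes L}$ to rigged configurations.
Such a configuration is a finite multiset of strings, $m_\alpha$ of them of color $a$ and length $i$, whose vacancies
$p=L\I-Mm$
are nonnegative.
Each string of type $\alpha$ carries an integer rigging in $[0,p_\alpha]$.
The letter $a$ occurs $L(n-a)-\sum_i i\,m^{(a)}_i+\sum_i i\,m^{(a-1)}_i$ times in the path, where $m^{(0)}=m^{(n)}=0$.
\item[(II)] \cite{KOSTY} If a highest path ends with enough $\vac$'s, its image under $T^{(r)}_l$ is highest.
It has the same strings, with $\kappa_\alpha$ added to each rigging of type $\alpha$.
\item[(III)] \cite{Sa} The conserved energies of a highest path are $E^{(a)}_i=\sum_j\min(i,j)m^{(a)}_j$.
\end{itemize}

By (III), strings are solitons.
The change of $m_\alpha$ when a site is appended to a path is the local soliton density measured in \cite{KMP}.

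\subsection{Maximum principle}

Put $(Du)^{(a)}_i=2u^{(a)}_i-u^{(a)}_{i-1}-u^{(a)}_{i+1}$ with $u^{(a)}_0=0$, and $(Cm)^{(a)}_i=\sum_bC_{ab}m^{(b)}_i$.
Then
\[
DM=C,\qquad (D\I)_\alpha=\delta_{i,1},\qquad (D\kappa)_\alpha=\delta_{\alpha,(r,l)},
\]
where the last expression is $0$ for $l=\infty$.
Summation by parts gives
\begin{equation}\label{sbp}
\sum_{i=1}^J\min(i,j)(Du)^{(a)}_i=u^{(a)}_j-j\bigl(u^{(a)}_{J+1}-u^{(a)}_J\bigr)\qquad(J\ge j).
\end{equation}
Applying $D$ turns the Bethe equation into a difference equation, as in \cite{KLO,KMP}.
What we exploit is that $D$ and $C$ both have nonpositive entries off the diagonal.
The next two lemmas are a discrete analogue of the $L^1$ estimates for semilinear elliptic equations \cite{BS}.

\begin{lemma}\label{le:max}
Let $u,m,f\ge0$ and $s\ge0$.
Suppose $Du+Cm\le f$ and $\limsup_i(u^{(a)}_{i+1}-u^{(a)}_i)\le s$ for all $a$.
Then for every $j$,
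\[
\sum_a u^{(a)}_j+\sum_\alpha\min(i,j)m_\alpha\le c\Bigl(js+\sum_\alpha\min(i,j)f_\alpha\Bigr).
\]
In particular $|u|_\infty+\|m\|\le c\|f\|$ if $s=0$.
\end{lemma}

\begin{proof}
Multiply the inequality by $a(n-a)\min(i,j)$ and sum over $a$ and $i\le J$.
Use (\ref{sbp}) and $\sum_a a(n-a)C_{ab}=2$, and let $J\to\infty$.
\end{proof}

For vectors of either sign we have a form of Kato's inequality:
\begin{equation}\label{kato}
(Du^\pm+Cm^\pm)_\alpha\le (Du+Cm)^\pm_\alpha\qquad\text{if }u_\alpha m_\alpha\ge0 .
\end{equation}
Indeed, the left side is nonpositive if $u^\pm_\alpha=m^\pm_\alpha=0$.
Otherwise $u^\pm_\alpha=\pm u_\alpha$ and $m^\pm_\alpha=\pm m_\alpha$, while $u^\pm\ge\pm u$ and $m^\pm\ge\pm m$ at the neighbors of $\alpha$.

\begin{lemma}\label{le:comp}
Suppose $um\ge0$, $\|m\|+\|e\|<\infty$ and $u+M(m+e)=x\I-t\kappa$.
Then $|u_\alpha|\le c(|x|+i|t|+\|e\|)$.
If $t=0$, then $|u|_\infty+\|m\|\le c(|x|+\|e\|)$.
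\end{lemma}

\begin{proof}
Adding the two cases of (\ref{kato}) gives $D|u|+C|m|\le|x|D\I+|t|D\kappa+|Ce|$.
The increments in $i$ of $M(m+e)$ tend to $0$, so Lemma \ref{le:max} applies with $s=|t|$.
\end{proof}

Call $F=(F_\alpha)$ \emph{admissible} if each $F_\alpha:\R\to\R$ is nondecreasing with Lipschitz constant at most $\bar y_\alpha$, where $\sum_\alpha i^2\bar y_\alpha<\infty$, and if $\|F(0)\|<\infty$.

\begin{proposition}\label{pr:wp}
For admissible $F$ and $(x,t)\in\R^2$, equation (\ref{main}) has a unique solution $N=N^F(x,t)$, $u=u^F(x,t)$ with $\|N\|<\infty$.
If $\|N'\|<\infty$ and $u'=x'\I-t\kappa-MN'$, then
\begin{equation}\label{stab}
\|N'-N\|+|u'-u|_\infty\le c\bigl(|x'-x|+\|N'-F(u')\|\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{le:comp} for $u'-u$, with $m=F(u')-F(u)$ and $e=N'-F(u')$, gives (\ref{stab}) and hence uniqueness.
For existence, first replace $F_\alpha$ by $0$ for $i>J$.
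The restriction $M_J$ of $M$ to $i\le J$ is positive definite.
With $g=x\I-t\kappa$, the convex function
$\frac12(u-g)^{\rm T}M_J^{-1}(u-g)+\sum_{i\le J}\int_0^{u_\alpha}F_\alpha$
therefore has a minimum, which yields a solution of the truncated equation.
Lemma \ref{le:comp} bounds it by $|u_\alpha|\le c(|x|+i|t|+\|F(0)\|)$, uniformly in $J$.
A pointwise subsequential limit solves (\ref{main}) by dominated convergence.
\end{proof}

\subsection{Dressing and effective speed}

Let $y\ge0$ and $\sum_\alpha i^2y_\alpha<\infty$.
Proposition \ref{pr:wp} with $F(u)=yu$ defines $\sigma=\sigma(y)$ and $\nu=\nu(y)$ by
\[
\sigma+M(y\sigma)=\I,\qquad \nu+M(y\nu)=\kappa .
\]
We call $\sigma$ the hole density, $\rho=y\sigma$ the soliton density and $v=\nu/\sigma$ the effective speed.
Substitution shows that $v$ solves the speed equation of \cite{KMP},
\begin{equation}\label{speed}
v_\alpha=\kappa_\alpha+\sum_\beta M_{\alpha\beta}(v_\alpha-v_\beta)\rho_\beta .
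\end{equation}
Likewise, for $\|g\|<\infty$ we define $h=M^{\dr}g$ by $h+M(yh)=Mg$.
Lemma \ref{le:comp} gives $|M^{\dr}g|_\infty\le c\|g\|$ and $|\sigma|_\infty\le c$.
Then (\ref{stab}) gives
\begin{equation}\label{cont}
\|\rho(y)-\rho(y')\|+|\sigma(y)-\sigma(y')|_\infty\le c\|y-y'\| .
\end{equation}

\begin{proposition}\label{pr:pos}
For every such $y$ one has $\inf_\alpha\sigma_\alpha>0$ and $v\ge0$.
\end{proposition}

\begin{proof}
For $u=\sigma$ or $\nu$ we have $Du+C(yu)\ge0$, and the increments of $u$ in $i$ tend to $0$ or $1$.
By (\ref{kato}) and Lemma \ref{le:max} with $f=0$ and $s=0$, we get $u^-=0$.

Suppose $\sigma^{(a)}_i=0$, with $i$ minimal.
The left side of $(D\sigma+C\rho)^{(a)}_i=\delta_{i,1}$ is then nonpositive, and negative if $i>1$.
This is impossible, so $\sigma>0$.

Finally fix $a$ and omit it.
The limit $\sigma_\infty$ exists because $\|\rho\|<\infty$.
Summing $(D\sigma)_j\ge-2y_j\sigma_j$ twice gives
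\begin{equation}\label{tail}
\sigma_i\le\sigma_\infty+2\sum_{j>i}jy_j\sigma_j .
\end{equation}
Choose $J$ with $\sum_{j>J}jy_j\le1/4$.
Then $0<\sup_{i\ge J}\sigma_i\le2\sigma_\infty$.
\end{proof}

The difference of two solutions of (\ref{main}) solves the linear equation in which $y_\alpha\in[0,\bar y_\alpha]$ is a difference quotient of $F_\alpha$.
Thus
\begin{equation}\label{diff}
u^F(x',t')-u^F(x,t)=(x'-x)\sigma(y)-(t'-t)\nu(y).
\end{equation}
The set $\{0\le y\le\bar y\}$ is compact for $\|\cdot\|$, so by (\ref{cont}) each $\sigma_\alpha$ has a positive lower bound on it.
Hence $x\mapsto u^F_\alpha(x,t)$ is an increasing homeomorphism of $\R$.

\subsection{Locality of the inverse scattering method}

Encode the riggings of type $\alpha$ of a highest path $\fp$ in a word $w_\alpha(\fp)$ with $p_\alpha$ holes $\circ$ and $m_\alpha$ particles $\bullet$.
A string with rigging $k$ is a particle with exactly $k$ holes on its left.
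For instance, vacancy $3$ and riggings $1,1,3$ give ${\circ}{\bullet}{\bullet}{\circ}{\circ}{\bullet}$, and $w_\alpha(\vac)=\circ$ for all $\alpha$.
Let $\gamma(\fp)$ be the maximal string length, or $1$ if there is no string.
The following lemma is proved in Appendix \ref{app}.
For $n=2$, part (b) is \cite[Lem.~C.1]{KTT}.

\begin{lemma}\label{le:word}
(a) If $\fp\otimes b$ is highest, with $b\in B$, its words arise from those of $\fp$ in $c_0$ steps.
In a step, each word loses at most one symbol at its right end and then gains at most one there.
No string is shortened, and the maximal length grows by at most one.
For each color, all words with $i$ above the new maximal length are changed in the same way.

(b) If $\fp$ and $\fq$ are highest, then $w_\alpha(\fp\otimes\fq)$ is the concatenation $w_\alpha(\fp)w_\alpha(\fq)$.
\end{lemma}

Part (a) alone would allow a long continuation of $\fp$ to erase a long part of $w_\alpha(\fp)$.
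The maximum principle rules this out.

\begin{theorem}\label{th:loc}
Let $\fp\otimes\fq$ be highest, with $\fq$ not necessarily highest, and let $\gamma=\gamma(\fp\otimes\fq)$.
After deletion of at most $c\gamma^2$ final symbols, $w_\alpha(\fp)$ is a prefix of $w_\alpha(\fp\otimes\fq)$.
\end{theorem}

\begin{proof}
Append the sites of $\fq$ one at a time.
The symbols of $w_\alpha(\fp)$ that are ever removed form a final segment of it, with $k_\alpha$ holes and $k'_\alpha$ particles, say.
Let $\Delta p$ and $\Delta m$ be the changes of $p$ and $m$ after $s$ sites.
For every $s$,
\begin{equation}\label{delta}
\Delta p\ge-k,\qquad \Delta m\ge-k',\qquad D\Delta p+C\Delta m=sD\I\ge0 .
\end{equation}
Fix $\alpha$.
Let $s$ be the site during which the last of these symbols is removed, or $s=0$ if there is none.
At most $c_0$ symbols are added in the rest of that site, so
\[
\Delta p_\alpha+\Delta m_\alpha\le-k_\alpha-k'_\alpha+c_0 .
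\]
The diagonal part of $(D\Delta p+C\Delta m)_\alpha$ is $2(\Delta p_\alpha+\Delta m_\alpha)$.
The other terms have negative coefficients and are bounded by the first two inequalities in (\ref{delta}).
Therefore
\[
0\le(D\Delta p+C\Delta m)_\alpha\le2c_0-(Dk+Ck')_\alpha .
\]
The resulting bound $(Dk+Ck')_\alpha\le 2c_0$ no longer involves $s$, and it holds for every $\alpha$.
For $i>\gamma$, Lemma \ref{le:word}(a) shows that $k'_\alpha=0$ and that $k^{(a)}_i$ is independent of $i$.
Hence $Dk+Ck'\le2c_0\,\theta(i\le\gamma+1)$, and Lemma \ref{le:max} gives $|k|_\infty+\|k'\|\le c\gamma^2$.
\end{proof}

\section{Randomized cBBS}\label{sec:rand}

\subsection{I.I.D. randomness}

Fix fugacities $z_1>\dots>z_n>0$.
Under $\PP$ all columns are independent, and a column with letters $a_1,\dots,a_k$ has probability proportional to $z_{a_1}\cdots z_{a_k}$.
In terms of Schur polynomials put $Q^{(a)}_i=s_{(i^a)}(z)/(z_1\cdots z_a)^i\ge1$, so that $Q^{(0)}_i=Q^{(n)}_i=Q^{(a)}_0=1$.
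Define
\begin{equation}\label{qdef}
q_\alpha=\Bigl(\frac{z_{a+1}}{z_a}\Bigr)^{i}\frac{Q^{(a-1)}_iQ^{(a+1)}_i}{(Q^{(a)}_i)^2}
=1-\frac{Q^{(a)}_{i-1}Q^{(a)}_{i+1}}{(Q^{(a)}_i)^2},\qquad y_\alpha=\frac{q_\alpha}{1-q_\alpha}.
\end{equation}
The second equality is the Q-system \cite{KNS}, and $y$ is the Y-function of \cite[Sec.~3.3]{KMP}.
By the determinant formula for $s_{(i^a)}$, $Q^{(a)}_i$ converges as $i\to\infty$.
So $q_\alpha$ and $y_\alpha$ decay exponentially in $i$.
We also allow the \emph{empty} case, in which all sites are $\vac$ and $q=y=0$.
The statements of this section are trivial there.

\begin{lemma}\label{le:restart}
The infinite path $b_1\otimes b_2\otimes\cdots$ is highest with positive probability.
Let $\PP^+$ be its law conditioned on this event.
Under $\PP$ there is a random $x_0\ge0$, with all moments finite, such that $b_{x_0+1}\otimes b_{x_0+2}\otimes\cdots$ has law $\PP^+$.
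\end{lemma}

\begin{proof}
The number of letters $a$ minus the number of letters $a+1$ is a random walk with bounded steps.
Its drift is positive because $z_a>z_{a+1}$.
For some $k$, with positive probability all these walks stay above $-k$.
Each $\vac$ raises each walk by one, so prescribing $k+c_0$ initial $\vac$'s proves the first claim.

If the path fails to be highest, start a new path just after the first site of failure, and repeat.
The number of failures is geometric.
The length of a failed attempt has an exponential tail by Hoeffding's inequality.
Let $x_0$ be the total length of the failed attempts.
The strong Markov property gives the law of the remaining path.
\end{proof}

\subsection{Independence of the riggings}

Under the measure $\GG$, let $W_\alpha$ $(\alpha\in\cI)$ be infinite words whose symbols are all independent, a symbol of $W_\alpha$ being $\bullet$ with probability $q_\alpha$.
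For a highest path $\fp$, let $\mathcal C(\fp)$ be the event that each $W_\alpha$ begins with $w_\alpha(\fp)$.

\begin{lemma}\label{le:transfer}
For highest $\fp\in B^{\otimes L}$ one has $\PP(\fp)=\GG(\mathcal C(\fp))$.
For fixed $L$ the events $\mathcal C(\fp)$ are disjoint.
\end{lemma}

\begin{proof}
Put $g=\log Q$.
Then $\log(1-q)=-Dg$ and $\log q_\alpha=i\log(z_{a+1}/z_a)-(Cg)_\alpha$.
From $p=L\I-Mm$ and (\ref{sbp}) with $J\to\infty$,
\[
\sum_\alpha p_\alpha\log(1-q_\alpha)=-L\sum_ag^{(a)}_1+\sum_\alpha m_\alpha(Cg)_\alpha .
\]
Hence
\[
\prod_\alpha q_\alpha^{m_\alpha}(1-q_\alpha)^{p_\alpha}
=\prod_a(Q^{(a)}_1)^{-L}\prod_\alpha(z_{a+1}/z_a)^{im_\alpha},
\]
and the right side is $\PP(\fp)$ by the letter count in (I).

If $\mathcal C(\fp)$ meets $\mathcal C(\fp')$, then for each $\alpha$ one of the two words is a prefix of the other.
So $(p-p')(m-m')\ge0$.
Since $(p-p')+M(m-m')=0$, Lemma \ref{le:comp} gives $p=p'$ and $m=m'$.
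The words then coincide, and $\fp=\fp'$.
\end{proof}

\begin{example}
Let $n=3$ and $\fp=\vac\otimes b$, where $b$ has the columns $(2)$ and $(1,2)$.
Then $w^{(1)}_1=\bullet$, the other words of color $1$ are empty, and $w^{(2)}_i={\circ}{\circ}{\circ}$ for all $i$.
The product $\prod_i(1-q^{(2)}_i)$ telescopes to $1/Q^{(2)}_1$.
So $\GG(\mathcal C(\fp))=q^{(1)}_1(Q^{(2)}_1)^{-3}=(z_2/z_1)(Q^{(1)}_1Q^{(2)}_1)^{-2}=\PP(\fp)$.
\end{example}

Given a large parameter $T$, call an event \emph{negligible} if its probability is $O(T^{-k})$ for all $k$.
Write $X\prec Y$ if, for every $\varepsilon>0$, $|X|\le T^\varepsilon Y$ outside a negligible event.
When $X$ depends on $\alpha$, $x$ or $t$, one event serves for all their values.

Let $X_\alpha(k)$ be the number of particles before the $k$th hole of $W_\alpha$, minus $y_\alpha k$.
Set $X_\alpha(k)=0$ for $k\le0$ and interpolate linearly.
Under $\GG$ the $X_\alpha$ are independent random walks with centered geometric steps of variance $y_\alpha(1+y_\alpha)$.
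Let $\omega_\alpha(h)$ be the supremum of $|X_\alpha(k)-X_\alpha(k')|$ over $k,k'\le iT^2$ with $|k-k'|\le ih$.
Then
\begin{equation}\label{mod}
\|\omega(h)\|\prec h^{1/2}\qquad(1\le h\le T^2).
\end{equation}
For the terms with $i\le(\log T)^2$ this is Bernstein's inequality with a union bound.
For the others, the exponential decay of $q$ shows that outside a negligible event no $W_\alpha$ has a particle before hole number $iT^2+1$.
Then $\omega_\alpha(h)\le ihy_\alpha$, and these terms sum to $o(1)$.
Note also that a prefix of $W_\alpha$ with $k<iT^2$ holes and $m$ particles satisfies
\begin{equation}\label{prefix}
|m-y_\alpha k-X_\alpha(k)|\le y_\alpha+\omega_\alpha(1).
\end{equation}

\begin{theorem}\label{th:bern}
Let $\fp_L$ be the first $L$ sites of a path with law $\PP^+$, and take $T=L$.
\begin{itemize}
\item[(a)] $\gamma(\fp_L)\prec1$ and $\|m(\fp_L)-L\rho(y)\|+|p(\fp_L)-L\sigma(y)|_\infty\prec L^{1/2}$.
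\item[(b)] The words $w_\alpha(\fp_L)$ converge almost surely to infinite words $W_\alpha$ with joint law $\GG$.
After deletion of $\prec1$ final symbols, $w_\alpha(\fp_L)$ is a prefix of $W_\alpha$.
\end{itemize}
\end{theorem}

For $n=2$, Ferrari and Gabrielli \cite{FG} proved the corresponding independence in the slot decomposition of \cite{FNRW}.
The densities in (a) are those found by thermodynamic Bethe ansatz in \cite{KMP}.

\begin{proof}
(a) Let $\fp\in B^{\otimes L}$ be highest and $W\in\mathcal C(\fp)$.
Lemma \ref{le:word}(a) gives $p_\alpha\le c_0L$.
If $W$ is outside the negligible events above, then $\gamma(\fp)\le(\log L)^2$, and $\|m-yp\|\le L^{1/2+\varepsilon}$ by (\ref{mod}) and (\ref{prefix}).
Now (\ref{stab}) with $F(u)=yu$ and $(x,t)=(L,0)$ gives the stated bounds.
Thus, if $\fp$ violates them, all of $\mathcal C(\fp)$ lies in a fixed negligible event.
By Lemma \ref{le:transfer} these paths have negligible total probability under $\PP$, hence under $\PP^+$.

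(b) By (a), Proposition \ref{pr:pos} and the Borel--Cantelli lemma, the length of each word tends to infinity.
A new site removes at most the last $c_0$ symbols, so the words converge.
Outside a negligible event, all words of all $\fp_{L'}$ with $L'\ge L^2$ are longer than $c_0L+c_0$.
Their first $c_0L$ symbols are then those of $W_\alpha$.
Theorem \ref{th:loc} for $\fp_L$ and $\fp_{L^2}$ gives the prefix statement.

To identify the law, condition $\PP$ only on $\fp_L$ being highest.
This measure tends to $\PP^+$ in total variation.
The probability of a path depends only on $m$.
So by (I), given $m$, the words are independent uniform arrangements of $p_\alpha$ holes and $m_\alpha$ particles.
By (a), $p_\alpha\to\infty$ and $m_\alpha/(p_\alpha+m_\alpha)\to q_\alpha$ in probability.
Any fixed finite set of symbols therefore has the limit law given by $\GG$.
\end{proof}

\section{Generalized hydrodynamics}\label{sec:ghd}

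\subsection{Microscopic characteristics}

This section is deterministic.
Take a state whose solitons have length at most $\gamma$, where $\gamma\ge1$.
Cut it so far to the left that the remaining path is highest.
Let $\fs(x,t)$ be the path from the cut up to site $x$ after $t\ge0$ steps of $T^{(r)}_l$, and put
\begin{align*}
N(x,t)&=m(\fs(x,t))-m(\fs(0,0)),\\
u(x,t)&=x\I-t\kappa-MN(x,t)=p(\fs(x,t))-t\kappa-p(\fs(0,0)).
\end{align*}
By Lemma \ref{le:word}(b) these do not depend on the cut, so they are defined for all $x\in\Z$.

Extend the word of type $\alpha$ of the initial state by holes on both sides.
Draw it as a staircase $\Gamma_\alpha$ in the plane, with a step $(1,0)$ for a hole and $(0,1)$ for a particle.
Place the beginning of the unextended word at $-(p_\alpha,m_\alpha)(\fs(0,0))$.

\begin{proposition}\label{pr:char}
For all $x$, $t$ and $\alpha$, the point $(u_\alpha,N_\alpha)(x,t)$ is within $c\gamma^2$ of $\Gamma_\alpha$.
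It is also within $c\gamma^2$ of $(u_\alpha,N_\alpha)(x',0)$ for some $x'$.
Moreover
\begin{equation}\label{apriori}
|u_\alpha(x,t)|\le c(|x|+it+\gamma^4).
\end{equation}
\end{proposition}

\begin{proof}
By (II), the word at time $t$ is the initial word preceded by $t\kappa_\alpha$ holes, up to final holes.
Theorem \ref{th:loc} at time $t$ gives the first claim.

The staircase is parametrized by the sum of the two coordinates.
As $x'$ runs through $\Z$, $(u_\alpha+N_\alpha)(x',0)$ goes from $-\infty$ to $\infty$ in steps of size at most $c_0$.
So every point of $\Gamma_\alpha$ is within $c\gamma^2$ of some $(u_\alpha,N_\alpha)(x',0)$, which gives the second claim.

Both $(u_\alpha,N_\alpha)(x,t)$ and $(0,0)$ are near the monotone curve $\Gamma_\alpha$, and $N_\alpha=0$ for $i>\gamma$.
We can therefore change the components with $i\le\gamma$ by at most $c\gamma^2$ to get $u',N'$ with $u'N'\ge0$.
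Then (\ref{kato}) gives $D|u'|+C|N'|\le|x|D\I+tD\kappa+c\gamma^2\theta(i\le\gamma+1)$, and Lemma \ref{le:max} with $s=t$ yields (\ref{apriori}).
\end{proof}

\subsection{Dynamics in an inhomogeneous system}

\begin{theorem}\label{th:euler}
Let $F$ be admissible and $\epsilon_\alpha=\sup_{x\in\Z}|N_\alpha(x,0)-N^F_\alpha(x,0)|$.
Then for all $x\in\Z$ and $t\in\Z_{\ge0}$,
\[
\|N(x,t)-N^F(x,t)\|\le c\,(1+\|\bar y\|)(\|\epsilon\|+\gamma^4).
\]
The density $\rho=\partial_xN^F$ is a weak solution of the GHD equation
$\partial_t\rho_\alpha+\partial_x(v_\alpha\rho_\alpha)=0$,
where $v$ satisfies (\ref{speed}) almost everywhere.
\end{theorem}

\begin{proof}
At time $0$ we have $|u-u^F|_\infty\le2\|\epsilon\|$, so $|N_\alpha-F_\alpha(u_\alpha)|\le\epsilon_\alpha+2\bar y_\alpha\|\epsilon\|$.
By the second claim of Proposition \ref{pr:char}, at any $(x,t)$,
\[
|N_\alpha-F_\alpha(u_\alpha)|\le\epsilon_\alpha+2\bar y_\alpha\|\epsilon\|+c\gamma^2\bigl(\theta(i\le\gamma)+\bar y_\alpha\bigr).
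\]
The estimate now follows from (\ref{stab}).

By Lemma \ref{le:comp}, $u^F_\alpha$ and $N^F_\alpha$ are Lipschitz in $(x,t)$ with constants $ci$ and $ci\bar y_\alpha$.
At almost every point all of them are differentiable, and $MN^F$ may be differentiated term by term.
At such a point $N^F_\alpha=F_\alpha(u^F_\alpha)$ implies $\nabla N^F_\alpha=y_\alpha\nabla u^F_\alpha$ for some $y_\alpha\in[0,\bar y_\alpha]$.
Differentiating (\ref{main}) gives $\partial_xu^F=\sigma(y)$ and $\partial_tu^F=-\nu(y)$.
Hence $\partial_xN^F=\rho(y)$ and $\partial_tN^F=-v(y)\rho(y)$, which is the integrated GHD equation.
\end{proof}

To obtain an Euler limit, take a compactly supported measurable profile $\rho^0(x)\ge0$ with $\|\rho^0(x)\|$ bounded.
Assume $\sigma^0=\I-M\rho^0>0$ and $\rho^0\le\bar y\sigma^0$ for some $\bar y$ with $\sum_\alpha i^2\bar y_\alpha<\infty$.
Then $F_\alpha(\int_0^x\sigma^0_\alpha)=\int_0^x\rho^0_\alpha$ defines an admissible $F$ with $N^F(x,0)=\int_0^x\rho^0$.
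Suppose a sequence of states has $\gamma=o(T^{1/4})$ and
\[
\sum_\alpha i\,\sup_x\bigl|T^{-1}N_\alpha(x,0)-N^F_\alpha(x/T,0)\bigr|\to0 .
\]
Theorem \ref{th:euler} for $TF(\cdot/T)$ gives $\|T^{-1}N(x,t)-N^F(x/T,t/T)\|\to0$, uniformly in space and time.
For comparison, the result of \cite{CS} for $n=2$ requires bounded $\gamma$ and $\|\bar y\|<1/2$.

\section{Domain wall initial condition}\label{sec:dw}

Let $T$ be a large integer.
As in the simulations of \cite{KMP}, we fill a long finite interval at random, and we take its half-length to be $\Lambda=\lfloor T^{3/2}\rfloor$.
The sites in $(-\Lambda,0]$ have fugacities $z_\rL$, those in $(0,\Lambda]$ have fugacities $z_\rR$, all are independent, and the rest is $\vac$.
Either half may be empty.
We observe the region $|x|\le AT$, $0\le t\le AT$ for an arbitrary constant $A$.

Let $y_\rL,y_\rR$ be given by (\ref{qdef}) and put $\bar y=\max(y_\rL,y_\rR)$.
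Define
\[
\bar F_\alpha(s)=y_{\rR,\alpha}s^+-y_{\rL,\alpha}s^-,\qquad \bar N=N^{\bar F},\qquad\bar u=u^{\bar F}.
\]
Both $\bar N$ and $\bar u$ are positively homogeneous of degree one in $(x,t)$.
For a \emph{soliton content} $\cP\subseteq\cI$, let $y_\cP$ equal $y_\rR$ on $\cP$ and $y_\rL$ elsewhere.
Write $\rho_\cP,\sigma_\cP,v_\cP$ for the quantities dressed with $y_\cP$.

\subsection{Ballistic picture}

By (\ref{diff}) and the remark after it, $\bar u_\alpha(\zeta,1)$ has a unique zero $\zeta=\zeta_\alpha$, and $\zeta_\alpha\ge0$.
These numbers are the plateau edges.
Put
\[
\cP(\zeta)=\{\alpha\mid\zeta_\alpha<\zeta\}=\{\alpha\mid\bar u_\alpha(\zeta,1)>0\}.
\]

\begin{theorem}\label{th:lln}
In the observed region,
\begin{equation}\label{lln}
\|N(x,t)-\bar N(x,t)\|+|u(x,t)-\bar u(x,t)|_\infty\prec T^{1/2}.
\end{equation}
The set $\cP(\zeta)$ is the unique solution of $\cP=\{\alpha\mid v_{\cP,\alpha}<\zeta\}$.
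For $t>0$ and $\cP=\cP(x/t)$,
\begin{equation}\label{plateau}
\bar u=\sigma_\cP\,(x\I-tv_\cP),\qquad \bar N=\rho_\cP\,(x\I-tv_\cP).
\end{equation}
\end{theorem}

Thus on an interval of $\zeta=x/t$ without edges the soliton densities are $\rho_\cP$ and the currents are $\rho_\cP v_\cP$, as predicted in \cite{KMP}.
For $z_\rL=z_\rR$ this proves that the ratio of current to density in an i.i.d.\ state obeys the speed equation (\ref{speed}).

\begin{proof}
Continue each half to the right by independent copies of its sites, and apply Lemma \ref{le:restart} to both sequences.
Outside a negligible event the state is
\[
\cdots\otimes\vac\otimes\mathfrak a_\rL\otimes\fq_\rL\otimes\mathfrak a_\rR\otimes\fq_\rR\otimes\vac\otimes\cdots .
\]
Here $\mathfrak a_\rL,\mathfrak a_\rR$ have $\prec1$ sites and $\fq_\rL$ ends at site $0$.
The paths $\fq_\rL,\fq_\rR$ are initial parts of two independent infinite paths with the respective laws $\PP^+$.
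Let $W^\rL,W^\rR$ be the words of these infinite paths and $X^\rL,X^\rR$ their random walks.
The lengths of $\fq_\rL,\fq_\rR$ differ from $\Lambda$ by $\prec1$.
By Lemma \ref{le:word}(a), Theorem \ref{th:bern} therefore applies to them with $L=\Lambda$.
In particular each of their words has at least a fixed positive multiple of $\Lambda$ holes, and
\begin{equation}\label{base}
|\tilde k-\bar k|_\infty\prec T^{3/4},\qquad \tilde k:=p(\fq_\rL),\quad\bar k:=\Lambda\sigma(y_\rL).
\end{equation}

By Lemma \ref{le:word}, the whole state has $\gamma\prec1$, and $w_\alpha(\fs(0,0))$ ends with $w_\alpha(\fq_\rL)$.
The word of the whole state arises from $w_\alpha(\fs(0,0))$ by removing and adding $\prec1$ final symbols and then appending $w_\alpha(\fq_\rR)$ and holes.
Hence, for abscissas up to $T^{5/4}$ in absolute value and up to displacements $\prec1$, the right part of $\Gamma_\alpha$ is the staircase of $W^\rR_\alpha$.
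Its left part is the staircase of $W^\rL_\alpha$ seen from hole number $\tilde k_\alpha$.
For a vector $k$ define
\[
\Xi^k_\alpha(s)=\begin{cases}X^\rR_\alpha(s)&(s\ge0),\\ X^\rL_\alpha(k_\alpha+s)-X^\rL_\alpha(k_\alpha)&(s\le0).\end{cases}
\]
By (\ref{apriori}) we have $|u_\alpha(x,t)|\prec iT$.
Fix a small $\varepsilon>0$.
For $i\le T^\varepsilon$, the first claim of Proposition \ref{pr:char} with (\ref{mod}) and (\ref{prefix}) gives
$N_\alpha-\bar F_\alpha(u_\alpha)-\Xi^{\tilde k}_\alpha(u_\alpha)\prec1$.
For $i>T^\varepsilon$, outside a negligible event, $N_\alpha=0$ and the other two terms are at most $\bar y_\alpha|u_\alpha|$ in absolute value.
These contribute $o(1)$ to the norm.
As $\varepsilon$ is arbitrary,
\begin{equation}\label{key}
\|N-\bar F(u)-\Xi^{\tilde k}(u)\|\prec1
\end{equation}
throughout the observed region.
By (\ref{mod}), $\|\Xi^{\tilde k}(u)\|\prec T^{1/2}$, so (\ref{stab}) gives (\ref{lln}).

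For $\cP=\cP(x/t)$ we have $\bar F(\bar u)=y_\cP\bar u$.
Uniqueness for the linear equation gives (\ref{plateau}), and $\sigma_\cP>0$ gives $\cP=\{\alpha\mid v_{\cP,\alpha}<x/t\}$.
Conversely, let $\cP=\{\alpha\mid v_{\cP,\alpha}<\zeta\}$.
Then $\sigma_\cP(\zeta\I-v_\cP)$ is positive exactly on $\cP$, so it solves (\ref{main}) for $\bar F$ at $(\zeta,1)$.
It thus equals $\bar u(\zeta,1)$, and $\cP=\cP(\zeta)$.
\end{proof}

\subsection{Soliton contents}

The conjecture in \cite[Sec.~5.1]{KMP} concerns finite $l$.
It asserts that $v_\cP\ge0$ on every plateau, which is contained in Proposition \ref{pr:pos}, and that every realized content has the form
\begin{equation}\label{sea}
\{(a,i)\mid i\le d_a\}.
\end{equation}
We allow $d_a=\infty$, as in the examples of that paper.

\begin{theorem}\label{th:conj}
(a) If $n=2$ or the right half is empty, every $\cP(\zeta)$ has the form (\ref{sea}).

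(b) If $n\ge3$, $l<\infty$ and the right half is not empty, then $\cP(\zeta)=\cI\setminus\{(r,l)\}$ on an interval $(\zeta_{(r,l)}-\delta,\zeta_{(r,l)}]$ with $\delta>0$.
This content is not of the form (\ref{sea}).
\end{theorem}

\begin{proof}
At $(x,t)=(\zeta,1)$ we have
\begin{equation}\label{local}
(D\bar u+C\bar N)_\alpha=\zeta\delta_{i,1}-\delta_{\alpha,(r,l)} .
\end{equation}

(a) The terms $\bar N^{(a\pm1)}_i$ are absent or nonpositive.
So $(D\bar u)^{(a)}_i\le0$ whenever $i\ge2$ and $\bar u^{(a)}_i>0$.
If $\bar u^{(a)}_{i-1}\le0<\bar u^{(a)}_i$ for some $i\ge2$, the increments of $\bar u^{(a)}$ are positive and nondecreasing from there on.
This is impossible because they tend to $0$ or $-1$.

(b) Take $\zeta=\zeta_{(r,l)}$.
Then $(D\bar u^-+C\bar N^-)_\alpha\le0$ for all $\alpha$.
For $\alpha\ne(r,l)$ this follows from (\ref{kato}) and (\ref{local}), and for $\alpha=(r,l)$ from $\bar u_\alpha=\bar N_\alpha=0$.
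Lemma \ref{le:max} gives $\bar u\ge0$, so $\bar N=y_\rR\bar u$ with $y_\rR>0$.
Also $\zeta>0$.
Otherwise (\ref{diff}) would give $\bar u\le0$, hence $\bar u=0$, contradicting (\ref{local}).

Suppose $\bar u_\alpha=0$ for some $\alpha\ne(r,l)$.
Then (\ref{local}) forces $i\ne1$ and $\bar u=0$ at all neighbors of $\alpha$ in the grid $\cI$.
For $n\ge3$ this grid stays connected after removal of $(r,l)$.
The zeros therefore spread to a point other than $(r,l)$ with $i=1$, a contradiction.
So $\bar u_\alpha>0$ for $\alpha\ne(r,l)$.
The argument around (\ref{tail}) applies to $\bar u^{(a)}_i$ for $i\ge l$, and shows that these values are bounded away from $0$.
By (\ref{stab}) they all stay positive when $\zeta$ is lowered slightly.
\end{proof}

\begin{example}
Let $n=3$, $r=l=1$ and $z_\rL=z_\rR=(s^{-1},1,s)$ with $0<s<1$.
Then $\zeta_\alpha=v_\alpha$, and the formulas in \cite[Sec.~4.1]{KMP} give
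\[
v^{(1)}_i=\frac1{1+s}\Bigl(1+\frac{(1-s)s^{i+1}(1+s+s^{i+2})}{1-s^{2i+3}}\Bigr).
\]
This decreases in $i$, in agreement with (b).
The simulations in \cite{KMP} do not conflict with (b), since they have either an empty right half or $l=100$.
\end{example}

\subsection{Fluctuations}

Let $\mathcal B_\alpha$ $(\alpha\in\cI)$ be independent two-sided Brownian motions with $\mathcal B_\alpha(0)=0$.
The variance per unit length is $y_{\rR,\alpha}(1+y_{\rR,\alpha})$ on the positive side and $y_{\rL,\alpha}(1+y_{\rL,\alpha})$ on the negative side.
Fix $\chi\in\R$ and $\tau\ge0$, and evaluate $\bar u$ and $\bar N$ at $(\chi,\tau)$.
Put
\[
G_\alpha=\mathcal B_\alpha(\bar u_\alpha),\qquad
\hat F_\alpha(s)=\begin{cases}y_{\rR,\alpha}s&(\bar u_\alpha>0),\\ \bar F_\alpha(s)&(\bar u_\alpha=0),\\ y_{\rL,\alpha}s&(\bar u_\alpha<0).\end{cases}
\]
Since $|\bar u_\alpha|=O(i)$, we have $\|G\|<\infty$ almost surely.
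For $\xi\in\R$, Proposition \ref{pr:wp} gives a unique solution of
\begin{equation}\label{limit}
\hat N=\hat F(\hat u)+G,\qquad \hat u=\xi\I-M\hat N .
\end{equation}

\begin{theorem}\label{th:clt}
Let $x=\lfloor T\chi+\xi\sqrt T\rfloor$ and $t=\lfloor T\tau\rfloor$.
As $T\to\infty$,
\[
\hat N^T:=T^{-1/2}\bigl(N(x,t)-T\bar N(\chi,\tau)\bigr)\longrightarrow\hat N
\]
in law for the norm $\|\cdot\|$.
The convergence is joint for any finite set of triples $(\chi,\tau,\xi)$, with the same Brownian motions.
\end{theorem}

\begin{proof}
Put $\hat u^T=\xi\I-M\hat N^T$.
Then $u_\alpha(x,t)=T\bar u_\alpha+\sqrt T\hat u^T_\alpha+O(i)$, where the error comes from rounding.
By (\ref{lln}) and Lemma \ref{le:comp}, $u_\alpha(x,t)-T\bar u_\alpha\prec iT^{1/2}$.
Together with (\ref{base}) and (\ref{mod}) this gives
$\|\Xi^{\tilde k}(u(x,t))-\Xi^{\bar k}(T\bar u)\|\prec T^{3/8}$.
Define
\[
G^T=T^{-1/2}\,\Xi^{\bar k}(T\bar u),\qquad
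F^T_\alpha(s)=\sqrt T\bigl(\bar F_\alpha(\bar u_\alpha+s/\sqrt T)-\bar F_\alpha(\bar u_\alpha)\bigr).
\]
Dividing (\ref{key}) by $\sqrt T$ we obtain
\begin{equation}\label{pre}
\|\hat N^T-F^T(\hat u^T)-G^T\|\prec T^{-1/8}.
\end{equation}

The vector $\bar k$ is deterministic and $\bar k_\alpha/T\to\infty$.
By Theorem \ref{th:bern}(b) and the central limit theorem, finitely many components of $G^T$ converge jointly to those of $G$.
Moreover $\mathbb E|G^T_\alpha|\le(|\bar u_\alpha|\bar y_\alpha(1+\bar y_\alpha))^{1/2}$, which decays exponentially in $i$.
Hence $G^T\to G$ in law for $\|\cdot\|$, jointly over the chosen points.

For $\|g\|<\infty$ let $\mathcal S(g)$ be the solution $\hat N$ of (\ref{limit}) with $g$ in place of $G$.
Define $\mathcal S^T(g)$ in the same way with $F^T$ in place of $\hat F$.
By (\ref{stab}) these maps are Lipschitz with a common constant, and
\[
\|\mathcal S^T(g)-\mathcal S(g)\|\le c\|F^T(\hat u)-\hat F(\hat u)\|,\qquad \hat u=\xi\I-M\mathcal S(g).
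\]
The right side tends to $0$ by dominated convergence, because $\hat u$ is bounded and $F^T_\alpha\to\hat F_\alpha$ pointwise.
So $\mathcal S^T(g^T)\to\mathcal S(g)$ whenever $g^T\to g$.
The extended continuous mapping theorem gives $\mathcal S^T(G^T)\to\mathcal S(G)$ in law.
Finally $\|\hat N^T-\mathcal S^T(G^T)\|\prec T^{-1/8}$ by (\ref{pre}) and (\ref{stab}).
\end{proof}

\begin{remark}
Away from the edges, and everywhere if $z_\rL=z_\rR$, equation (\ref{limit}) is linear.
With the local value of $y$, its solution is the Gaussian field $\hat N=\xi\rho+G-yM^{\dr}G$.
For $z_\rL=z_\rR$ this is the analogue of the dressed L\'evy--Chentsov field found for the Toda lattice in \cite{AN1}.
\end{remark}

\subsection{Diffusive correction}

Take $(\chi,\tau)=(\zeta,1)$, $\cP=\cP(\zeta)$ and $\cJ=\{\alpha\mid\zeta_\alpha=\zeta\}$.
The set $\cJ$ may be empty or infinite.
For $\alpha\in\cJ$ let $\xi_\alpha$ be the value of $\xi$ at which $\hat u_\alpha$ in (\ref{limit}) vanishes.
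It exists and is unique by the remark after (\ref{diff}).
Choose integers $h$ with $T^\delta\le h=o(\sqrt T)$ for some $\delta>0$.
The soliton densities in a window of $h$ sites are
\[
\varrho=\frac{N(x+h,T)-N(x,T)}{h},\qquad x=\lfloor\zeta T+\xi\sqrt T\rfloor .
\]

\begin{theorem}\label{th:edge}
(a) Suppose that $\xi_\alpha\ne\xi$ almost surely for each $\alpha\in\cJ$.
Then $\varrho$ converges in law, for $\|\cdot\|$, to $\rho_{\hat\cP}$ with the random content
\[
\hat\cP=\cP\cup\{\alpha\in\cJ\mid\xi_\alpha<\xi\}.
\]

(b) Let $\cJ=\{\alpha\}$ and $\cP'=\cP\cup\{\alpha\}$.
Then $\xi_\alpha=(M^{\dr}G)_\alpha/\sigma_\alpha$ is a centered Gaussian variable with variance
\begin{equation}\label{Sigma}
\Sigma^2=\frac1{\sigma_\alpha^2}\sum_{\beta\in\cI}(M^{\dr}_{\alpha\beta})^2\,|v_\alpha-v_\beta|\,\sigma_\beta y_\beta(1+y_\beta),
\end{equation}
where everything is evaluated at $y=y_\cP$.
Let $\mathcal O$ be the density in the window of one soliton type or one letter, with plateau values $\mathcal O_\cP$ and $\mathcal O_{\cP'}$.
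If $\Sigma>0$, then
\begin{equation}\label{erfc}
\lim_{T\to\infty}\mathbb E\,\mathcal O=\mathcal O_{\cP'}+\frac{\mathcal O_\cP-\mathcal O_{\cP'}}2\,\mathrm{erfc}\Bigl(\frac{\xi}{\sqrt2\,\Sigma}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
(a) Write $u=u(x,T)$ and $\cP_T=\{\alpha\mid u_\alpha>0\}$.
For $\alpha\notin\cJ$, $u_\alpha/T$ tends to $\bar u_\alpha\ne0$ in probability.
For $\alpha\in\cJ$, Theorem \ref{th:clt} shows that the $u_\alpha/\sqrt T$ tend jointly to the $\hat u_\alpha$, which have the signs of $\xi-\xi_\alpha$.
So $\cP_T\to\hat\cP$ in law for the product topology on subsets of $\cI$.
Also, for each $\alpha$ the probability of $|u_\alpha|\le c_0h$ tends to $0$.

Between $x$ and $x+h$ the vector $u$ changes by $h(\I-M\varrho)$, whose components are at most $c_0h$ in absolute value.
Subtract (\ref{key}) at these two sites and use (\ref{mod}).
Outside a negligible event,
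\[
\|\varrho-y_{\cP_T}(\I-M\varrho)\|\le T^{\delta/4}h^{-1/2}+c\sum_\alpha i\bar y_\alpha\,\theta(|u_\alpha|\le c_0h).
\]
The right side tends to $0$ in probability.
By (\ref{stab}), so does $\|\varrho-\rho_{\cP_T}\|$.
The density $\rho_\cP$ is a continuous function of the content by (\ref{cont}), and (a) follows.

(b) At $\xi=\xi_\alpha$ we have $\hat F(\hat u)=y_\cP\hat u$.
So (\ref{limit}) is linear there, and $\hat u=\xi_\alpha\sigma-M^{\dr}G$.
The component $\alpha$ gives the formula for $\xi_\alpha$.
By (\ref{plateau}), $\zeta=v_\alpha$ and $\bar u_\beta=\sigma_\beta(v_\alpha-v_\beta)$.
The $G_\beta$ are independent with variances $|\bar u_\beta|y_\beta(1+y_\beta)$, which gives (\ref{Sigma}).
The observable $\mathcal O$ is bounded by $c_0$, and by (I) it is a continuous affine function of $\varrho$.
By (a) its mean tends to $\mathcal O_{\cP'}+(\mathcal O_\cP-\mathcal O_{\cP'})\,\mathrm{Prob}(\xi_\alpha>\xi)$, which is (\ref{erfc}).
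\end{proof}

Formulas (\ref{Sigma}) and (\ref{erfc}) were predicted in \cite[Sec.~5.2]{KMP} along the lines of \cite{GHKV,KMP20}.
The sum is written there over $\cP$, and it has to be read as a sum over all of $\cI$.

\begin{remark}
In case (b), $\hat N_\alpha$ vanishes at $\xi=\xi_\alpha$, and (\ref{limit}) is linear on either side of this point.
Therefore
\[
\hat N_\alpha=\rho_{\cP',\alpha}(\xi-\xi_\alpha)^+-\rho_{\cP,\alpha}(\xi-\xi_\alpha)^- .
\]
When $\Sigma>0$ and the two densities differ, the soliton number at the edge has non-Gaussian fluctuations.
\end{remark}

\section{Summary and conclusions}\label{sec:sum}

We have derived the generalized hydrodynamics of the cBBS from its microscopic rule, for all ranks and all time evolutions.
One maximum principle gave the locality of the KSS bijection, the stability of the hydrodynamic equation and the nonnegativity of the effective speeds.
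It also showed that an i.i.d.\ state has independent Bernoulli words as its action-angle variables.
From these facts we obtained the plateaux, the fluctuation field and the diffusive broadening, and we found that the conjectured form of the soliton contents fails in higher rank.

Some questions remain open.
Our results concern soliton and letter densities averaged over at least $T^\delta$ sites.
They do not describe arbitrary local observables, or the density spikes seen in \cite{KMP} next to the vacuum.
The convergence in Theorem \ref{th:clt} is at finitely many space-time points.
For $l=\infty$ and $n\ge3$ we have not decided whether (\ref{sea}) holds when the right half is not empty.
Finally, Theorem \ref{th:loc} uses little beyond the signs of the Cartan matrix and Lemma \ref{le:word}(a), which suggests trying the method for other quantum affine algebras.

\appendix
\section{KSS bijection}\label{app}

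We recall the algorithm of \cite{KSS} in the form given in \cite[App.~C]{KMP}, and prove Lemma \ref{le:word}.
A highest path is built letter by letter in reading order, so its last column may be incomplete.
At every stage there is a rigged configuration with vacancies
\[
p_\alpha=\#\{\text{columns of height }a\}-(Mm)_\alpha\ge0
\]
and riggings in $[0,p_\alpha]$.
A string is \emph{singular} if its rigging equals its vacancy.
Thus a singular string of type $\alpha$ exists exactly when $w_\alpha$ ends with $\bullet$.

Suppose the letter $d$ is added as the $k$th entry of a column, so that $d\ge k$.
Put $\ell_d=\infty$.
For $a=d-1,\dots,k$ in this order, let $\ell_a$ be the largest length not exceeding $\ell_{a+1}$ of a singular string of color $a$, or $0$ if there is none.
For each of these colors, one such string is lengthened by one, or a string of length $1$ is created if $\ell_a=0$.
The new strings are made singular, and all other strings keep their riggings.

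\begin{proof}[Proof of Lemma \ref{le:word}]
(a) Put $\ell_{k-1}=0$.
Let $I_a=(\ell_{a-1},\ell_a]$ for $k\le a\le d$, and $I_a=\emptyset$ otherwise.
The sum $\sum_j\min(i,j)m^{(a)}_j$ grows by $\theta(i>\ell_a)$ for $k\le a<d$ and is unchanged for other $a$.
The number of columns of height $a$ changes by $\delta_{a,k}-\delta_{a,k-1}$.
Hence $p^{(a)}_i$ changes by
\[
\theta(i\in I_a)-\theta(i\in I_{a+1}).
\]
If $i\in I_{a+1}$, the vacancy drops by one and all old strings of type $(a,i)$ keep their riggings.
Since the result is a rigged configuration, the old word $w^{(a)}_i$ is nonempty and ends with $\circ$.
The step therefore acts on $w^{(a)}_i$ as follows.
\begin{enumerate}
\item Remove a final $\bullet$ if $k\le a<d$ and $i=\ell_a$. Remove a final $\circ$ if $i\in I_{a+1}$.
\item Append $\bullet$ if $k\le a<d$ and $i=\ell_a+1$. Append $\circ$ if $i\in I_a$.
\end{enumerate}
The two cases in each line exclude each other.
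Every finite $\ell_a$ with $a\ge k$ is smaller than the new maximal length, and a site has $c_0$ letters.
This proves (a).

(b) Run the algorithm on $\fq$ alone and on $\fq$ placed after $\fp$.
Suppose that before some letter, each word of the second run is $w_\alpha(\fp)$ followed by the word of the first run.
In the first run, for $k\le a<d$, the word $w^{(a)}_i$ ends with $\circ$ if $\ell_a<i\le\ell_{a+1}$, and with $\bullet$ if $i=\ell_a>0$.
These properties survive the addition of a prefix, and they determine $\ell_{d-1},\dots,\ell_k$ in turn.
So the two runs perform the same removals and additions, and the claim follows by induction.
\end{proof}

\end{document}
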